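\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\dOr}{$d$-\textsc{Orientable Deletion}}
\newcommand{\SAT}{\textsc{SAT}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Treewidth Lower Bound\\ for Orientable Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \dOr\ one removes as few vertices as possible from a graph, so that the
surviving edges can be directed with no vertex receiving more than $d$ of them.
Hanaka, Katsikarelis, Lampis, Otachi and Sikora proved that, for each fixed
$d\ge1$, an $O^*((d+2-\epsilon)^{\tw})$-time algorithm for this problem would
solve \SAT, with clauses of any length, in time $O^*((2-\delta)^n)$ for some
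$\delta>0$. We revisit this theorem:
\begin{itemize}
\item We give a short, self-contained proof. Assignments are encoded by words
of equal sum, each letter is passed on by a pair of vertices, and each clause is
tested once, by a clique.
\item We show that, with a small change, the same reduction gives the bound
under the weaker Primal Pathwidth SETH.
\end{itemize}
\end{abstract}

\section{Introduction}

The subject of this paper is the following problem: given a graph $G$ and an
integer $k$, can we remove at most $k$ vertices and direct the other edges so
that all in-degrees are at most $d$? This is \dOr. For $d=0$ it is
\textsc{Vertex Cover}, and for $d=1$ it is \textsc{Pseudoforest Deletion}.
Dynamic programming over a tree decomposition gives each vertex $d+2$ states,
since a vertex is either deleted or has received between $0$ and $d$ arcs. The
question is whether the base $d+2$ can be lowered.

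\subparagraph*{State of the art.}
Bodlaender, Ono and Otachi~\cite{BOO} solved the case $d=1$ in time
$O^*(3^{\tw})$ and asked whether one can do better. Hanaka, Katsikarelis,
Lampis, Otachi and Sikora~\cite[Section~5]{HKLOS} showed that a base below
$d+2$, for any fixed $d\ge1$, would yield an $O^*((2-\delta)^n)$-time algorithm
for \SAT. This is the theorem we reprove; the other results of~\cite{HKLOS} are
not treated here. Their proof is the only one we know. It follows the scheme of
Lokshtanov, Marx and Saurabh~\cite{LMS}, who had settled $d=0$: a grid has one
row for each group of variables, and its columns test clauses. The encoded
assignment may drift along a row, but only monotonically, so the formula is
repeated until some copy must be free of drift.

Later work shortens reductions of this kind by moving part of the argument into
the source problem. Lampis~\cite{L20} absorbs the grouping of variables into a
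constraint satisfaction problem of bounded arity. Lampis and
Vasilakis~\cite{LV24} use this, together with repetition, for the related
\textsc{Bounded Degree Vertex Deletion}. The framework of the Primal Pathwidth
SETH (pw-SETH)~\cite{L25} also absorbs the repetition, through a hardness
theorem for a promise problem that tolerates monotone drift.

A reduction from bounded arity yields faster algorithms only for clauses of
bounded length, which is less than the theorem of~\cite{HKLOS} asserts. The
difference now matters. Subexponential algorithms for every fixed clause length
were announced in October 2026, whereas the hypothesis for unbounded clauses and
the pw-SETH remain open; see~\cite{MIT,LV26}.

\subparagraph*{Our contribution.}
We prove the theorem of~\cite{HKLOS} in full (Theorem~\ref{thm:main}), by a
direct reduction from \SAT\ that relies on none of the results above. Three
changes make the proof short.

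First, we work with loops and parallel edges, and remove them at the end by a
single edge replacement. This takes the place of capacities and OR gadgets. It
also lets two vertices enforce an inequality between two letters from
$\{0,\dots,d+1\}$, a task for which~\cite{HKLOS} uses a block of $6d+8$
vertices (both counts exclude the auxiliary gadgets).

Second, we encode assignments only by words of one fixed sum. A coordinatewise
inequality between such words is an equality, so there is no drift and no need
to repeat the formula.

Third, we test a clause by a clique with one vertex per group of variables,
instead of a chain of triangles. A group then contributes $p+1$ rather than $p$
to the width, where $p$ is the length of a word, and this loss is harmless for
large $p$. The path decomposition can be written down in one line.

Since values are copied exactly, the reduction also extends to formulas of
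small pathwidth (Theorem~\ref{thm:pw}). We have not found this strengthening in
the literature.

Several ingredients are borrowed. The grid and the grouping come
from~\cite{LMS}. From~\cite{HKLOS} we take the use of $K_{2d+1}$ to exhaust
in-degrees, the selection of an assignment by a clique, the division of an
in-degree into $i$ and $d-i$, and the pairing of a vertex with a partner that
excludes it. Encodings of fixed weight are a known device in reductions from
\SAT; see Cygan et al.~\cite{CDL} and Hegerfeld and Kratsch~\cite{HK}.

\section{Definitions and Preliminaries}

\subparagraph*{Complexity background.}
\SAT\ is the satisfiability problem for CNF formulas with no bound on clause
length, and $n$ is the number of variables. As in~\cite{HKLOS}, by the SETH we
mean the statement that \SAT\ has no $O^*((2-\delta)^n)$-time algorithm for any
$\delta>0$. The notation $O^*$ hides factors polynomial in the input length. We
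write $[t]=\{1,\dots,t\}$.

\subparagraph*{Graph widths.}
A \emph{path decomposition} is a sequence of vertex sets, called \emph{bags},
such that each vertex occurs in a nonempty interval of bags and each edge has
its endpoints together in some bag. Its \emph{width} is the largest bag size
minus one. The treewidth $\tw(G)$ is at most the width of any path
decomposition of $G$.

\subparagraph*{Multigraphs and orientability.}
Graphs are simple, while \emph{multigraphs} may have loops and parallel edges.
An orientation chooses one endpoint of each edge as its \emph{head}. The
in-degree of a vertex is the number of edges of which it is the head, so a loop
contributes one. A \emph{$d$-orientation} has all in-degrees at most $d$. A
vertex set $S$ of a multigraph $H$ is \emph{feasible} if $H[S]$ has a
$d$-orientation, and its complement is then a \emph{deletion set}. The next
lemma allows us to use multigraphs freely.

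\begin{lemma}\label{lem:simple}
Fix $d\ge1$. From a multigraph $H$ with a path decomposition of width $r$, one
can compute in polynomial time a graph $G$ with a path decomposition of width at
most $r+2d+1$, such that the minimum deletion sets of $G$ and $H$ have the same
size.
\end{lemma}

\begin{proof}
Replace each edge $e=uv$, where possibly $u=v$, by the following gadget. Take a
clique on a set $R_e$ of $2d+1$ new vertices, remove one of its edges $xy$, and
add the edges $ux$ and $yv$. The resulting graph $G$ is simple, and each gadget
has $d(2d+1)+1$ edges.

The gadget can imitate either direction of $e$. Orient the clique along an Euler
tour, so that all its in-degrees are $d$, reversing the tour if necessary to
obtain the arc $y\to x$. Replace this arc by $u\to x$ and $y\to v$. The vertices
of $R_e$ still have in-degree $d$, and the only arc leaving $R_e$ has head $v$.
Symmetrically, we can make it have head $u$.

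Let $K$ be a deletion set of $H$. Take a $d$-orientation of $H-K$, and direct
every other edge of $H$ towards an endpoint in $K$. Imitating these directions
in the gadgets gives a $d$-orientation of $G-K$.

Conversely, let $K'$ be a deletion set of $G$, and fix a $d$-orientation of
$G-K'$. Obtain $K\subseteq V(H)$ from $K'$ by replacing each vertex that lies in
some $R_e$ by an endpoint of $e$, so that $|K|\le|K'|$. For an edge $e$ of
$H-K$, the whole gadget survives in $G-K'$. At most $d(2d+1)$ of its edges have
their head in $R_e$, so one of them points to an endpoint of $e$. Make that
endpoint the head of $e$. No vertex receives more arcs than it did in $G-K'$, so
this is a $d$-orientation of $H-K$.

Finally, for each $e$ choose an original bag $X$ containing its endpoints, and
insert the bag $X\cup R_e$ immediately after $X$.
\end{proof}

\section{SETH Lower Bound for Treewidth}\label{sec:main}

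\subparagraph*{Overview.}
Fix $d\ge1$ and $0<\epsilon<1$. We build a multigraph whose vertices are
partitioned into classes, and ask for a feasible set that keeps one vertex of
each class. For each clause, the kept vertices select an assignment to every
group of variables and name a group that satisfies the clause. Link gadgets
force the same assignments to be selected for consecutive clauses.

\subparagraph*{Encoding.}
A \emph{word} is an element of $\{0,\dots,d+1\}^p$. The sum of a word takes one
of $(d+1)p+1$ values, so there is a set $W$ of words of equal sum with
$|W|\ge(d+2)^p/((d+1)p+1)$. Fix $p$ so large that this bound exceeds
$2(d+2-\epsilon)^{p+1}$, and put $\gamma=\lfloor\log_2|W|\rfloor$. Then
\begin{equation}\label{eq:code}
(d+2-\epsilon)^{p+1}<2^\gamma\le|W|.
\end{equation}
Note that $p$, $W$ and $\gamma\ge1$ depend only on $d$ and $\epsilon$.

\subparagraph*{Vertices and classes.}
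Our multigraph $H$ will have two kinds of vertices. A \emph{full} vertex has
exactly $d$ loops. A \emph{carrier} has no loops, and no two carriers are
adjacent. The loops leave a full vertex no room for another arc, so in a
$d$-orientation every non-loop edge must point to a carrier, and it has at most
one carrier to point to. Hence a set $S$ is feasible if and only if
\begin{itemize}
\item[(a)] no two distinct full vertices of $S$ are adjacent, and
\item[(b)] every carrier in $S$ has at most $d$ edges to $S$.
\end{itemize}
To make a set of vertices a \emph{class}, we join every two of them by $d+1$
parallel edges. By (a) and (b), a feasible set contains at most one vertex of
each class. A \emph{transversal} is a set containing exactly one vertex of each
class.

\subparagraph*{Link gadget.}
Let $A$ and $A'$ be classes of full vertices, each vertex labelled by a word of
$W$. A \emph{link} from $A$ to $A'$ consists of the following, for each
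$\ell\in[p]$ (see Figure~\ref{fig:link}):
\begin{enumerate}
\item A new class $\{v_\ell,b_\ell\}$, where $v_\ell$ is a carrier and $b_\ell$
is full.
\item For each $a\in A$ whose label $w$ has $w_\ell\le d$, one edge from $a$ to
$b_\ell$ and $d-w_\ell$ edges from $a$ to $v_\ell$.
\item For each $a'\in A'$, with label $w'$, exactly $w'_\ell$ edges from $a'$ to
$v_\ell$.
\end{enumerate}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  carrier/.style={circle,draw,minimum size=7mm,inner sep=0pt},
  full/.style={carrier,fill=black!15}]
\node[full] (a) at (0,0) {$a$};
\node[carrier] (v) at (3,0) {$v_\ell$};
\node[full] (b) at (3,1.5) {$b_\ell$};
\node[full] (c) at (6,0) {$a'$};
\draw (a) -- node[above] {$1$} (b);
\draw (b) -- node[right] {$d+1$} (v);
\draw (a) -- node[below] {$d-w_\ell$} (v);
\draw (v) -- node[below] {$w'_\ell$} (c);
\end{tikzpicture}
\caption{One coordinate of a link. Shaded vertices are full, and numbers are
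edge multiplicities. The edges at $a$ are absent when $w_\ell=d+1$.}
\label{fig:link}
\end{figure}

\begin{lemma}\label{lem:link}
In a feasible transversal $S$, the vertices chosen from $A$ and from $A'$ have
the same label.
\end{lemma}

\begin{proof}
Let the labels be $w$ and $w'$, respectively. We claim that $w'_\ell\le w_\ell$
for every $\ell$. This is trivial if $w_\ell=d+1$. Otherwise (a) excludes
$b_\ell$ from $S$, so $v_\ell\in S$, and (b) gives $(d-w_\ell)+w'_\ell\le d$, as
claimed. Since $w$ and $w'$ have the same sum, they are equal.
\end{proof}

\subparagraph*{Global construction.}
Let $\phi$ be a formula with $n$ variables and clauses $C_1,\dots,C_m$. Split
the variables into $t=\lceil n/\gamma\rceil$ groups $F_1,\dots,F_t$ of size at
most $\gamma$. By~\eqref{eq:code}, we can label the assignments to each group by
distinct words of $W$. An assignment to a group \emph{satisfies} a clause if it
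makes one of its literals true. We build $H$ in three steps.
\begin{enumerate}
\item For $i\in[t]$ and $j\in[m]$, create a class $A_{i,j}$ with one full vertex
for each assignment to $F_i$, bearing the label of that assignment.
\item For $i\in[t]$ and $j\in[m-1]$, add a link from $A_{i,j}$ to $A_{i,j+1}$.
\item For $j\in[m]$, create a class $Q_j=\{q_{1,j},\dots,q_{t,j}\}$ of full
vertices. Join $q_{i,j}$ to each vertex of $A_{i,j}$ whose assignment does not
satisfy $C_j$.
\end{enumerate}
The classes partition $V(H)$. Let $k$ be $|V(H)|$ minus the number of classes.
Then $H$ has a deletion set of size at most $k$ if and only if it has a feasible
transversal.

\begin{lemma}\label{lem:fwd}
If $\phi$ is satisfiable, then $H$ has a feasible transversal.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. In $A_{i,j}$ keep its restriction to $F_i$. In
$Q_j$ keep a vertex $q_{i,j}$ such that the restriction to $F_i$ satisfies
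$C_j$. The two vertices kept at the ends of a link have the same label $w$. In
that link, keep $b_\ell$ if $w_\ell=d+1$, and keep $v_\ell$ otherwise.

A kept $q_{i,j}$ or $b_\ell$ is adjacent to no other kept vertex, and there are
no edges between different classes $A_{i,j}$, so (a) holds. A kept $v_\ell$ has
$(d-w_\ell)+w_\ell=d$ edges to kept vertices, so (b) holds.
\end{proof}

\begin{lemma}\label{lem:bwd}
If $H$ has a feasible transversal, then $\phi$ is satisfiable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:link}, the transversal chooses the same assignment to $F_i$ in
all of $A_{i,1},\dots,A_{i,m}$. These choices form an assignment to $\phi$. For
each $j$ the transversal contains some $q_{i,j}$, which by (a) is not adjacent
to the vertex chosen in $A_{i,j}$. So the assignment satisfies $C_j$.
\end{proof}

\begin{lemma}\label{lem:width}
A path decomposition of $H$ of width $t(p+1)+O(1)$ can be computed in polynomial
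time, where the additive constant depends only on $d$ and $\epsilon$.
\end{lemma}

\begin{proof}
Let $V_{i,j}$ and $B_{i,j}$ be the sets of vertices $v_\ell$ and $b_\ell$,
respectively, in the link from $A_{i,j}$ to $A_{i,j+1}$. They are empty for
$j\in\{0,m\}$. Take the bags
\[
X_{i,j}=Q_j\cup A_{i,j}\cup B_{i,j}\cup\bigcup_{h\le i}V_{h,j}
\cup\bigcup_{h\ge i}V_{h,j-1},
\]
ordered first by $j\in[m]$ and then by $i\in[t]$. The sets $A_{i,j}$ and
$B_{i,j}$ occur in one bag, $Q_j$ occurs from $X_{1,j}$ to $X_{t,j}$, and
$V_{i,j}$ occurs from $X_{i,j}$ to $X_{i,j+1}$. Every edge lies inside some
$Q_j$ or has an endpoint in some $A_{i,j}\cup B_{i,j}$, and $X_{i,j}$ contains
all neighbours of the latter set. Finally,
$|X_{i,j}|\le t+2^\gamma+p+(t+1)p$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $\epsilon>0$. Suppose that \dOr\ can be solved in time
$O^*((d+2-\epsilon)^r)$ on graphs given with a path decomposition of width $r$.
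Then \SAT\ can be solved in time $O^*((2-\delta)^n)$ for some $\delta>0$. In
particular, the same conclusion follows from an
$O^*((d+2-\epsilon)^{\tw(G)})$-time algorithm.
\end{theorem}

\begin{proof}
We may assume $\epsilon<1$. Given $\phi$, construct $H$ and $k$ and apply
Lemma~\ref{lem:simple}. This takes polynomial time. By Lemmas~\ref{lem:fwd}
and~\ref{lem:bwd}, the resulting graph $G$ has a deletion set of size at most
$k$ exactly when $\phi$ is satisfiable. By Lemma~\ref{lem:width}, it comes with
a path decomposition of width $r\le t(p+1)+O(1)$. Put
$c=(d+2-\epsilon)^{(p+1)/\gamma}$, so that $1<c<2$ by~\eqref{eq:code}. Since
$\gamma t\le n+\gamma$, the assumed algorithm runs in time
\[
O^*\bigl((d+2-\epsilon)^{t(p+1)}\bigr)=O^*(c^{\gamma t})=O^*(c^n),
\]
and we take $\delta=2-c$. The last assertion holds because $\tw(G)\le r$.
\end{proof}

\begin{corollary}
Under the SETH, \textsc{Pseudoforest Deletion} has no
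$O^*((3-\epsilon)^{\tw(G)})$-time algorithm for any $\epsilon>0$.
\end{corollary}

For $d=0$ the multigraph $H$ is already simple, so the same proof, without
Lemma~\ref{lem:simple}, gives the \textsc{Vertex Cover} bound of~\cite{LMS}.

\section{pw-SETH Lower Bound}

This section is not needed for Theorem~\ref{thm:main}. The \emph{primal graph}
of a formula has the variables as vertices, two being adjacent when they share a
clause. The pw-SETH~\cite{L25} says that for no $\delta>0$ can $3$-\SAT\ be
solved in time $O^*((2-\delta)^s)$, given a path decomposition of the primal
graph of width $s$. To reduce from this problem, we let the groups of variables
change from column to column.

\begin{theorem}\label{thm:pw}
Under the hypothesis of Theorem~\ref{thm:main}, there is a $\delta>0$ such that
\SAT\ can be solved in time $O^*((2-\delta)^s)$, given a path decomposition of
the primal graph of width $s$. In particular, the pw-SETH then fails.
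\end{theorem}

\begin{proof}
The variables of a clause $C_j$ form a clique, so some bag $Y_j$ contains them
all. Number the clauses so that $Y_1,\dots,Y_m$ appear in this order in the
decomposition, with repetitions allowed. Discard the variables lying in no
$Y_j$, as they occur in no clause. Each remaining variable lies in $Y_j$ for an
interval of indices $j$, and each index is in at most $s+1$ of these intervals.
Greedy colouring in order of left endpoints therefore colours the variables with
$s+1$ colours, so that no colour repeats within any $Y_j$. Split the colours
into $t=\lceil(s+1)/\gamma\rceil$ groups of size at most $\gamma$. Let $F_{i,j}$
be the set of variables in $Y_j$ whose colour is in group $i$, so that
$|F_{i,j}|\le\gamma$.

Build $H$ as in Section~\ref{sec:main}, with two changes. The class $A_{i,j}$
now has one vertex for each assignment to $F_{i,j}$. Also, labels are defined
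separately for each link. For the link from $A_{i,j}$ to $A_{i,j+1}$, give
distinct words of $W$ to the assignments to $F_{i,j}\cap F_{i,j+1}$, and label
each vertex of the two classes by the word of its restriction. Two vertices at
opposite ends of a link thus have equal labels exactly when they agree on their
common variables.

The restrictions of a satisfying assignment have equal labels across every link,
so the proof of Lemma~\ref{lem:fwd} yields a feasible transversal. Conversely,
in a feasible transversal the assignments chosen in $A_{i,j}$ and $A_{i,j+1}$
agree, by Lemma~\ref{lem:link}. Each variable stays in one row $i$ for an
interval of columns, so it receives a single value. The vertex chosen in $Q_j$
shows, as before, that $C_j$ is satisfied.

We still have $|A_{i,j}|\le2^\gamma$, so Lemma~\ref{lem:width} holds unchanged.
Since $\gamma t\le s+\gamma$, Lemma~\ref{lem:simple} and the calculation in
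Theorem~\ref{thm:main} give the running time $O^*(c^s)$, with the same $c<2$.
\end{proof}

\end{document}
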